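# A one-page proof of the popular assignment theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavitha, Király, Matuschke, Schlotter and Schmidt-Kraepelin proved that a popular assignment under partial-order preferences can be found, or shown not to exist, in $O(mn^{5/2})$ time. We give a one-page proof. It uses no linear programming, no augmenting-path argument and no case analysis, and the only result it cites is the running time of bipartite matching. The main step is one inequality followed by one exchange of edges. The same argument gives short proofs of the known extensions to forced and forbidden edges, bounded unpopularity margin, and matroids.

## 1. Introduction

Let $G=(A\cup B,E)$ be a bipartite graph with $n$ agents $A$, $n$ objects $B$ and $m$ edges. An *assignment* is a perfect matching. As in [1], we assume that one exists. Each agent $a$ has a strict partial order $\succ_a$ on her set of neighbours $\Gamma(a)$. Her *vote* for $b$ against $c$ is

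$$
v_a(b,c)=\begin{cases}1&\text{if } b\succ_a c,\\ -1&\text{if } c\succ_a b,\\ 0&\text{otherwise.}\end{cases}
$$

Votes are antisymmetric: $v_a(b,c)=-v_a(c,b)$. For assignments $M$ and $N$, put

$$
\Delta(N,M)=\sum_{a\in A}v_a(N(a),M(a)).
$$

An assignment $M$ is *popular* if $\Delta(N,M)\le 0$ for every assignment $N$.

**Theorem 1** (Kavitha, Király, Matuschke, Schlotter, Schmidt-Kraepelin [1]). *In $O(mn^{5/2})$ time, one can find a popular assignment or decide that none exists.*

**Previous work.** Abraham, Irving, Kavitha and Mehlhorn [2] solved the popular *matching* problem for weak rankings, which reduces to a special case of Theorem 1. The proof of Theorem 1 in [1] obtains bounded integral certificates from LP duality and translates them into a graph defined by levels. It then analyses a level-raising algorithm by induction along an augmenting path.

Kavitha, Makino, Schlotter and Yokoi [3] extended polynomial-time solvability to common bases of a partition matroid and an arbitrary matroid. They use chains obtained from the dual LP and the strong exchange property. Csáji [4] extended their result to integer-valued votes, using the dual LP and multichains of flats. These generalizations need more machinery, and the simplest previous proof of Theorem 1 that I know is the original one.

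**What is new.** The contribution is the proof. The algorithm is that of [1], and so is the plan of showing that it never overshoots a certificate. The new argument is Step 3 below. The objects on which the algorithm has caught up with a certificate form a self-contained block of the current graph, so every maximum matching covers them.

Two ingredients are classical. Longest-path potentials are a standard tool, used for example for envy-free subsidies [5]. Looking at the objects whose prices have reached their equilibrium values is a device from the auction analysis of Demange, Gale and Sotomayor [6]. Their theorem concerns agents with utility functions and is not used here.

Section 2 is the complete proof, and Section 3 compares it with the original. Section 4 treats the extensions and is not needed for Theorem 1.

## 2. The proof

Give each object $b$ an integer *subsidy* $s(b)$. Say that agent $a$ *demands* $b\in\Gamma(a)$ if

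$$
s(b)-s(c)\ \ge\ v_a(c,b)\qquad\text{for all } c\in\Gamma(a). \tag{1}
$$

Let $G_s$ be the graph on $A\cup B$ that joins each agent to the objects she demands.

> **Algorithm.** Start with $s=0$ and repeat the following round.
>
> Compute a maximum matching $M$ of $G_s$. If $M$ is perfect, return it. Otherwise, add $1$ to the subsidy of one object missed by $M$. If that subsidy becomes $n$, return "none".

**Step 1. A returned assignment $M$ is popular.**

For any assignment $N$, inequality (1) gives

$$
\Delta(N,M)\le\sum_{a\in A}\bigl(s(M(a))-s(N(a))\bigr)=0,
$$

because $M$ and $N$ each use every object once.

**Step 2. If $P$ is a popular assignment, there is $t:B\to\{0,\dots,n-1\}$ with**

$$
t(P(a))-t(c)\ \ge\ v_a(c,P(a))\qquad\text{for all } ac\in E. \tag{2}
$$

For each edge $ac$, draw an arc $P(a)\to c$ of length $v_a(c,P(a))$. This defines a digraph on $B$. Given a directed cycle, move the owner of each object on it to the next object. The result is an assignment $N$ for which $\Delta(N,P)$ is the length of the cycle. Hence no cycle has positive length.

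Let $t(b)$ be the greatest length of a walk starting at $b$, where the empty walk is allowed. Deleting cycles does not decrease length, so the maximum is attained by a path, and $0\le t(b)\le n-1$. Putting the arc $P(a)\to c$ in front of a longest walk from $c$ gives (2).

**Step 3. If a popular assignment $P$ exists, the algorithm does not return "none".**

Take $t$ from Step 2. It suffices to show that $s\le t$ holds throughout, as it does at the start. So suppose that $s\le t$ at the start of a round, and let

$$
T=\{b\in B: s(b)=t(b)\}.
$$

We show that the maximum matching $M$ covers $T$. The raised object then lies outside $T$, so $s\le t$ is preserved.

Let $a$ be an agent with $b=P(a)\in T$. For every $c\in\Gamma(a)$,

$$
s(b)-s(c)\ \ge\ t(b)-t(c)\ \ge\ v_a(c,b), \tag{3}
$$

so $a$ demands $b$. If $c\notin T$, the first inequality is strict. Negating (3) then gives $s(c)-s(b)<v_a(b,c)$, so $a$ does not demand $c$. Thus:

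$$
\text{if } P(a)\in T, \text{ then } a \text{ demands } P(a) \text{ and demands nothing outside } T. \tag{4}
$$

Delete from $M$ its edges at $T$, and insert the $|T|$ edges of $P$ at $T$. By (4), the inserted edges belong to $G_s$ and share no agent with the remaining edges of $M$. The result is therefore a matching of $G_s$. Since $M$ is maximum, we must have deleted $|T|$ edges, so $M$ covers $T$.

**Step 4. The algorithm stops in $O(mn^{5/2})$ time.**

Every round except the last raises a subsidy and leaves all subsidies below $n$. So there are at most $n(n-1)+1$ rounds. Each maximum matching takes $O(m\sqrt n)$ time [7].

To maintain $G_s$, store for each edge $ab$ the number

$$
r(ab)=\max_{c\in\Gamma(a)}\bigl(s(c)+v_a(c,b)\bigr).
$$

Then $a$ demands $b$ exactly when $s(b)\ge r(ab)$. Initializing these numbers takes $O(mn)$ time. A round increases at most one term in each maximum, so updating them takes $O(m)$ time. This proves Theorem 1. ∎

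*Input format.* Step 4 looks up votes in constant time. If the orders are given by Hasse diagrams, their transitive closures can be computed first in $O(\sum_a|\Gamma(a)|^3)=O(mn^2)$ time, which is within the bound.

## 3. Comparison with the original proof

The graph $G_s$ is the level graph of [1], described by a single inequality. The algorithm of [1] raises all missed objects at once, and Step 3 covers that version too. The table shows what replaces each part of the original argument. Section numbers refer to the full version of [1].

| Task | Proof in [1] | Proof here |
|---|---|---|
| Obtain a bounded certificate | LP duality, total unimodularity, complementary slackness, and an extremal choice that closes gaps between dual values (§3, §6.1) | Longest walks |
| Relate certificates to the graph | Five subcases and a separate converse (§4) | Immediate from (1) |
| Show that the algorithm never overshoots | Follow an augmenting path in $M\oplus P$ to an edge missing from the current graph, then induct backwards, with three cases for the base and three for the step (§4) | Inequality (3) and one exchange |

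The last row is the essential change. The original proof starts from an unmatched object and traces a reason why that object may be raised. We look instead at all the objects that must not be raised. Statement (4) describes them without any reference to $M$, so there is no path to follow.

## 4. The same argument gives the known extensions

The proof never uses transitivity. It needs only that votes are integers and antisymmetric. The cutoff $n$ also needs $v_a(c,P(a))\le 1$ for all $ac\in E$, for the one popular assignment $P$ used in Steps 2 and 3.

### 4.1 Forced and forbidden edges

**Corollary 2** ([1]). *Given $F^+,F^-\subseteq E$, one can find in $O(mn^{5/2})$ time a popular assignment that contains $F^+$ and avoids $F^-$, or decide that none exists.*

*Proof.* Forcing an edge is the same as forbidding the other edges of its agent, so assume $F^+=\emptyset$. Run the algorithm with $G_s-F^-$ in place of $G_s$, leaving (1) unchanged. In Step 3, choose $P$ to avoid $F^-$. The exchange inserts only edges of $P$, so it remains valid. ∎

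### 4.2 Bounded unpopularity margin

The *unpopularity margin* of an assignment $M$ is $\mu(M)=\max_N\Delta(N,M)$.

Here we use Egerváry's theorem [8, Chapter 17]. If a bipartite graph with integer edge weights $w$ has a perfect matching, then there are integers $y_u$ on its vertices such that $y_a+y_b\ge w(ab)$ for every edge, and $\sum_u y_u$ is the maximum weight of a perfect matching.

**Corollary 3** ([1]). *In $O(m^{k+1}n^{5/2})$ time, one can find an assignment $M$ with $\mu(M)\le k$, or decide that none exists.*

*Proof.* Assume $m\ge2$. There are at most $1+m+\dots+m^k\le 2m^k$ functions $\lambda:E\to\mathbb Z_{\ge0}$ with total at most $k$. For each of them, run the algorithm with the antisymmetric votes

$$
v^\lambda_a(c,b)=v_a(c,b)+\lambda(ac)-\lambda(ab).
$$

If a run returns $M$, then Step 1 gives $\Delta(N,M)\le\lambda(M)-\lambda(N)\le k$ for all assignments $N$.

Conversely, suppose $\mu(P)\le k$. Take $y$ from Egerváry's theorem for the weights $w(ac)=v_a(c,P(a))$. Put $\lambda(ab)=y_a+y_b\ge0$ on the edges of $P$, and $\lambda=0$ elsewhere. The total of $\lambda$ is $\mu(P)\le k$, and

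$$
v^\lambda_a(c,P(a))\le\min\{1,\ y_c-y_{P(a)}\}\qquad\text{for all } ac\in E.
$$

Summing the second bound over any assignment shows that $P$ is popular for $v^\lambda$. The first bound justifies the cutoff $n$. So the run for this $\lambda$ returns an assignment. ∎

### 4.3 Matroids

Now let $E$ be a finite set partitioned into $n$ classes $E_a$, one for each agent. Let $\mathcal M$ be a matroid of rank $n$ on $E$, given by an independence oracle. A *common base* is a base $I$ of $\mathcal M$ with exactly one element $I(a)$ in each class. Agent $a$ has antisymmetric integer votes $v_a$ on $E_a$, of absolute value at most $W$. Define $\Delta$ and popularity among common bases as before. Popular arborescences are a special case.

**Theorem 4** ([3] for partial orders, [4] for integer votes). *One can find a popular common base, or decide that none exists, in time polynomial in $|E|$ and $W$.*

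We use the polynomial-time solvability of unweighted matroid intersection and three standard facts [8, Chapters 39–41].

* **(F1)** A base $P$ has minimum $t$-weight if and only if $t(e)\ge t(p)$ whenever $p\in P$, $e\notin P$ and $P-p+e$ is a base. In that case, every $e$ is spanned by $\{p\in P:t(p)\le t(e)\}$.
* **(F2)** The bases of minimum $s$-weight are the bases of the matroid $\mathcal M_s=\bigoplus_j(\mathcal M|\{s\le j\})/\{s<j\}$. Thus $X$ spans $e$ in $\mathcal M_s$ if and only if $\{f\in E:s(f)<s(e)\}\cup\{f\in X:s(f)=s(e)\}$ spans $e$ in $\mathcal M$.
* **(F3)** (Frank [9].) If $P$ is a common base of two matroids with maximum $w$-weight, then $w$ splits as $w_1+w_2$ so that, for $i=1,2$, $P$ is a base of maximum $w_i$-weight in the $i$-th matroid.

*Proof of Theorem 4.* Put subsidies on the elements. Call $e\in E_a$ *demanded* if $s(e)-s(f)\ge v_a(f,e)$ for all $f\in E_a$.

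Start with $s=0$. In each round, find a largest set $I$ of demanded elements that is independent in $\mathcal M_s$ and has at most one element in each class. If $|I|=n$, return $I$. Otherwise, add $1$ to the subsidy of an element not spanned by $I$ in $\mathcal M_s$, and return "none" if that subsidy exceeds $nW$. There are at most $nW|E|+1$ rounds, each requiring one matroid intersection.

*Step 1.* A returned set $I$ is a base of minimum $s$-weight. Hence $\Delta(J,I)\le s(I)-s(J)\le0$ for every common base $J$.

*Step 2.* Let $P$ be popular. It is a maximum-weight common base for the weights $w(e)=v_a(e,P(a))$, where $e\in E_a$. Apply (F3), with the partition matroid first and $\mathcal M$ second. Then $t=-w_2$ solves the system

$$
\begin{aligned}
t(P(a))-t(e)&\ge v_a(e,P(a)) &&(a\in A,\ e\in E_a),\\
t(e)-t(p)&\ge 0 &&(p\in P,\ e\notin P,\ P-p+e\text{ a base}).
\end{aligned}
$$

For each constraint $t(x)-t(z)\ge d$, draw an arc $x\to z$ of length $d$. Since the system is solvable, no cycle has positive length. We may therefore replace $t$ by the longest-walk solution, which is integral. A path has at most $n$ arcs of the first kind, so $0\le t\le nW$. By (F1), $P$ has minimum $t$-weight.

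*Step 3.* Suppose $s\le t$, and let $T=\{e:s(e)=t(e)\}$. It suffices to show that $I$ spans $T$ in $\mathcal M_s$.

First, $P\cap T$ spans $T$ in $\mathcal M_s$. Indeed, by (F1), each $e\in T$ is spanned in $\mathcal M$ by the elements $p\in P$ with $t(p)\le t(e)=s(e)$. Each such $p$ either has $s(p)<s(e)$, or has $s(p)=s(e)$ and lies in $T$. So (F2) applies.

Statement (4) holds with the same proof as before. It shows that

$$
Q=(I\setminus T)\cup(P\cap T)
$$

consists of demanded elements, at most one from each class. By the choice of $I$, the rank of $Q$ in $\mathcal M_s$ is at most $|I|$. But $Q$ spans $I\cup T$ in $\mathcal M_s$. So $I\cup T$ has rank at most $|I|$, which means that $I$ spans $T$. ∎
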